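\documentclass[oneside,11pt]{amsart}
\usepackage[margin=2.99cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks,unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\gp}[2]{\langle #1,#2\rangle_o}
\DeclareMathOperator{\diam}{diam}

\title[Realizing convergence actions]{Realizing convergence actions on hyperbolic spaces by counting nested sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ding and Zalloum recently proved that every convergence action on a compact perfect metrizable space is the boundary action of a proper isometric action on a geodesic hyperbolic space. We give a short proof. A single inequality replaces their construction of an annulus system, and direct counting replaces Bowditch's theory of crossratios.
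\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{perfect compactum}, that is, a non-empty compact metrizable space without isolated points. A \emph{convergence action} of a group $G$ on $M$ is an action by homeomorphisms that is properly discontinuous on the space of distinct triples. Bowditch \cite[Thm.~0.1]{Bow98} proved that if the action on triples is also cocompact, then $G$ is a hyperbolic group with boundary $M$. Kapovich asked what survives without cocompactness.

\begin{question}[{\cite[Question~7]{Kap07}}]\label{q:Kapovich}
Is every minimal convergence action on a perfect compactum $M$ induced by a uniformly quasi-isometric quasi-action on a hyperbolic space with boundary $M$?
\end{question}

Ding and Zalloum showed that the answer is yes, that minimality is unnecessary, and that a proper isometric action can be had. The purpose of this note is to give a simpler proof of their theorem.

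\begin{theorem}[{\cite[Thm.~1.2]{DZ26}}]\label{thm:main}
For every convergence action of a group $G$ on a perfect compactum $M$, there exist a geodesic hyperbolic space $X$, a proper isometric action of $G$ on $X$, and a $G$-equivariant homeomorphism $f\colon M\to\partial X$.
\end{theorem}

For trivial $G$, this is a case of the boundary realization theorem of Bonk and Schramm \cite{BS00}. For the relevance of Question~\ref{q:Kapovich} to geometric finiteness, see \cite[Remark~1.5]{YY26} and \cite[\S1]{DZ26}.

\section{Comments on the proof}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{DZ26}, and it has three stages. First, finitely many annuli (pairs of disjoint closed subsets of $M$) are selected at each scale $1/n$, and the union of their orbits is shown to be a discrete system without crossings. Second, Bowditch's results on annulus systems and crossratios \cite[Lem.~4.6, Props.~4.7, 4.8, 6.5, Lem.~6.6]{Bow98} are invoked to obtain a roughly geodesic hyperbolic metric on triples with boundary $M$. Third, rough geodesicity is used to see that this space is coarsely dense in its injective hull.

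Our main observation is that nothing needs to be selected. Fix a metric $d$ inducing the topology of $M$. For non-empty $A,B\subset M$, put
\[
D(A,B)=\sup_{g\in G}\min\{\diam gA,\diam gB\},\qquad W(A,B)=\sup_{g\in G}d(gA,gB).
\]
We use \emph{all} pairs with $D(A,B)<W(A,B)$. This family is invariant by definition, and its members cannot cross for a purely formal reason (Lemma~\ref{lem:cross}). The second stage is replaced by a count of nested sets: one inequality (Lemma~\ref{lem:glue}) gives the triangle inequality, computes Gromov products and, with the absence of crossings, gives hyperbolicity. Finally, neither rough geodesics nor coarse density is needed, because passing to the injective hull never changes the boundary (Lemma~\ref{lem:hull}).

Several ingredients are borrowed. It is Bowditch's idea to place a triple by majority vote, to count chains separating triples, and to deduce hyperbolicity from a lack of crossings. The quantities inside the two suprema are the \emph{depth} and \emph{width} of \cite{DZ26}, where, following \cite[Prop.~8.2]{Bow98}, they are compared scale by scale to exclude crossings. Our Lemma~\ref{lem:shrink} adapts the shrinking argument of \cite[Lem.~3.7]{DZ26}. Cutting and gluing chains of walls is a basic technique of \cite{PSZ24,PZ24}, and defining a non-crossing family by a metric inequality is in the spirit of Buneman's trees \cite{Bun71}.

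Our conventions are standard; see \cite[Ch.~2]{BS07}. In a metric space $(Y,\rho)$, write $\gp pq=\frac12(\rho(o,p)+\rho(o,q)-\rho(p,q))$. The space, which need not be geodesic, is \emph{hyperbolic} if there is $\delta$ such that $\gp pq\ge\min\{\gp pr,\gp qr\}-\delta$ for all $o,p,q,r$. Fix a base point $o$. A \emph{Gromov sequence} is a sequence with $\gp{p_i}{p_j}\to\infty$ as $i,j\to\infty$, and two of them are equivalent if $\gp{p_i}{q_i}\to\infty$. The classes form the boundary $\partial Y$. For $\xi,\zeta\in\partial Y$, let $\gp\xi\zeta$ be the infimum of $\liminf\gp{p_i}{q_i}$ over all representatives; any one pair of representatives computes it to within $2\delta$. The sets $\{\zeta:\gp\xi\zeta\ge R\}$ form a neighborhood basis at $\xi$ for a Hausdorff topology. An isometric action is \emph{proper} if $\{g:\rho(o,go)<R\}$ is finite for every $R$.

We quote just two results. The first is the usual dynamical description of convergence actions.

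\begin{proposition}[{\cite[Prop.~7.1]{Bow98}}]\label{prop:convergence}
Given a convergence action of $G$ on a perfect compactum $M$, every sequence of distinct elements of $G$ has a subsequence that, for some $a,b\in M$, converges to $a$ uniformly on compact subsets of $M\setminus\{b\}$.
\end{proposition}

The second lists basic properties of Isbell's injective hull \cite{Isb64}. The displayed formula is the equation that defines the hull.

\begin{proposition}[{\cite[Prop.~1.3 and \S\S2--3]{Lan13}}]\label{prop:hull}
The injective hull $(X,\rho)$ of a non-empty hyperbolic metric space $Y$ is a geodesic hyperbolic space containing $Y$ isometrically. Every isometric action on $Y$ extends to one on $X$, and
\[
\rho(o,u)=\sup_{p\in Y}\big(\rho(o,p)-\rho(u,p)\big)\qquad\text{for all }o\in Y,\ u\in X.
\]
\end{proposition}

\begin{lemma}\label{lem:hull}
In Proposition~\ref{prop:hull}, the inclusion $Y\subset X$ induces a homeomorphism $\partial Y\to\partial X$.
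\end{lemma}

\begin{proof}
The induced map is injective and changes Gromov products by a bounded amount, so it is a topological embedding. Let $(u_i)$ be a Gromov sequence in $X$. The displayed formula provides $p_i\in Y$ with $\gp{u_i}{p_i}\ge\rho(o,u_i)-1\to\infty$. By hyperbolicity, $(p_i)$ is a Gromov sequence equivalent to $(u_i)$, so the map is onto.
\end{proof}

This homeomorphism is equivariant, and properness can be tested at a point of $Y$. Theorem~\ref{thm:main} therefore follows from the next statement, which we prove in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:triples}
Given a convergence action of $G$ on a perfect compactum $M$, the set $Y$ of three-element subsets of $M$ carries a $G$-invariant hyperbolic metric for which the action is proper and $\partial Y$ is equivariantly homeomorphic to $M$.
\end{theorem}

\section{Constructing the desired metric}\label{sec:proof}

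Fix a convergence action of $G$ on $(M,d)$, and write $U^c=M\setminus U$. Say that $g\in G$ is \emph{$\eps$-collapsing} if there is $S\subset M$ with $\diam S<\eps$ and $\diam g(S^c)<\eps$. For each $\eps>0$, the set
\[
F_\eps=\{g\in G: g\text{ is not $\eps$-collapsing}\}
\]
is finite. Indeed, all late terms of a subsequence given by Proposition~\ref{prop:convergence} are $\eps$-collapsing, with $S$ the open ball $B(b,\eps/3)$.

For arbitrary subsets $U,V\subset M$, define
\[
U\prec V\quad\Longleftrightarrow\quad \emptyset\ne U\subsetneq V\subsetneq M\ \text{ and }\ D(U,V^c)<W(U,V^c).
\]
This relation is $G$-invariant. If $U\prec V$, then $V^c\prec U^c$, and $U'\prec V$ for every non-empty $U'\subset U$. A \emph{chain} of length $n\ge0$ is a sequence $U_1\prec\dots\prec U_n$ of subsets of $M$. We need three facts about $\prec$.

\begin{lemma}[No crossings]\label{lem:cross}
If $U\prec U'$ and $V\prec V'$, then one of the sets $U\cap V$, $U\setminus V'$, $V\setminus U'$, $(U'\cup V')^c$ is empty.
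\end{lemma}

\begin{proof}
Suppose not, and put $A=M\setminus U'$ and $B=M\setminus V'$. Each of $V,B$ meets each of $U,A$, so $d(gU,gA)\le\min\{\diam gV,\diam gB\}$ for all $g$. The same holds with the pairs exchanged. This gives the contradiction
\[
W(U,A)\le D(V,B)<W(V,B)\le D(U,A)<W(U,A).\qedhere
\]
\end{proof}

\begin{lemma}[Shrinking]\label{lem:shrink}
If $V\ne M$ is an open neighborhood of $x$, then $x$ has an open neighborhood $U\prec V$.
\end{lemma}

\begin{proof}
Let $\eps=d(x,V^c)/3$. Choose an open neighborhood $U\subset B(x,\eps)$ of $x$ so small that $\diam gU<\eps$ for all $g\in F_\eps$. Since $x$ is not isolated, we may also arrange that $U\ne V$. As $d(U,V^c)\ge2\eps$, any set of diameter less than $\eps$ misses $U$ or $V^c$. So each $g\notin F_\eps$ maps one of these two sets to a set of diameter less than $\eps$. Hence $D(U,V^c)\le\eps<2\eps\le W(U,V^c)$.
\end{proof}

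\begin{lemma}[Bounded chains]\label{lem:bound}
For each $\eps>0$ there is $N(\eps)<\infty$ such that every chain $U_1\prec\dots\prec U_n$ with $\diam U_1\ge\eps$ and $\diam U_n^c\ge\eps$ has $n\le N(\eps)$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $d(x,y)<\eta$ implies $d(gx,gy)<\eps$ for all $g\in F_\eps$. For $i<n$, the sets $A=U_i$ and $B=U_{i+1}^c$ have diameter at least $\eps$. Thus $W(A,B)>D(A,B)\ge\eps$, and some $g$ satisfies $d(gA,gB)>\eps$. This $g$ is not $\eps$-collapsing, because both $A$ and $B$ meet $S^c$ whenever $\diam S<\eps$. Therefore $d(U_i,U_{i+1}^c)\ge\eta$.

Pick $z_i\in U_{i+1}\setminus U_i$ for $i<n$. If $j\ge i+2$, then $z_i\in U_{i+1}$ and $z_j\in U_{i+2}^c$. So the points $z_1,z_3,z_5,\dots$ are pairwise at least $\eta$ apart, and compactness bounds their number in terms of $\eta$.
\end{proof}

We now define the metric. A triple $p\in Y$ is \emph{inside} $U\subset M$ if at least two of its points lie in $U$. Otherwise it is \emph{outside} $U$, which is the same as being inside $U^c$. Note that \emph{if a triple is inside each of two sets, then these sets intersect}.

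For non-empty finite $P,Q\subset Y$, a chain \emph{separates $P$ from $Q$} if every triple of $P$ is inside all its terms and every triple of $Q$ is outside all its terms. Let $(P|Q)$ be the greatest length of such a chain. It is finite by Lemma~\ref{lem:bound}, since the first term contains two points of a triple of $P$ and the last omits two points of a triple of $Q$. It is $G$-invariant, it is symmetric (take complements), and it cannot increase when $P$ or $Q$ is enlarged. We drop braces and union signs, so that $(Pr|q)$ means $(P\cup\{r\}|\{q\})$, and we set
\[
\rho(p,q)=(p|q).
\]

\begin{lemma}[Cutting and gluing]\label{lem:glue}
For all $P,Q$ as above and all $r\in Y$,
\[
(P|Q)\le(P|Qr)+(Pr|Q)\le(P|Q)+3.
\]
\end{lemma}

\begin{proof}
In a chain separating $P$ from $Q$, the triple $r$ is outside the terms of an initial segment and inside the remaining terms. This proves the first inequality.

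For the second, let $U_1\prec\dots\prec U_m$ realize $(P|Qr)$ and let $V_1\prec\dots\prec V_n$ realize $(Pr|Q)$. Since $m,n\le(P|Q)$, we may assume $m,n>3$. Apply Lemma~\ref{lem:cross} to $U_{m-1}\prec U_m$ and $V_1\prec V_2$. The sets $U_{m-1}\cap V_1$, $V_1\setminus U_m$ and $(U_m\cup V_2)^c$ are non-empty, as witnessed by a triple of $P$, by $r$, and by a triple of $Q$, respectively. Hence $U_{m-1}\subset V_2$, and
\[
U_1\prec\dots\prec U_{m-1}\prec V_3\prec\dots\prec V_n
\]
is a chain of length $m+n-3$ separating $P$ from $Q$.
\end{proof}

\begin{proposition}\label{prop:hyperbolic}
The function $\rho$ is a $G$-invariant hyperbolic metric on $Y$, and
\begin{equation}\label{eq:product}
\big|\gp pq-(pq|o)\big|\le3\qquad\text{for all }o,p,q\in Y.
\end{equation}
\end{proposition}

\begin{proof}
Clearly $\rho(p,p)=0$. If $p\ne q$, then a two-element subset of $p$ not contained in $q$ forms a chain of length one separating $p$ from $q$. Lemma~\ref{lem:glue} gives $(p|q)\le(p|qr)+(pr|q)\le(p|r)+(r|q)$. So $\rho$ is an invariant metric.

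Put $a=(pq|o)$, $b=(p|oq)$ and $c=(q|op)$. By Lemma~\ref{lem:glue}, the sums $a+b$, $a+c$, $b+c$ exceed $\rho(o,p)$, $\rho(o,q)$, $\rho(p,q)$, respectively, by amounts in $[0,3]$. This proves \eqref{eq:product}.

Now let $r\in Y$. By Lemma~\ref{lem:glue} and the inequality $(pqr|o)\le(pq|o)$,
\[
(pr|o)\le(pr|oq)+(pq|o)\qquad\text{and}\qquad(qr|o)\le(qr|op)+(pq|o).
\]
One of $(pr|oq)$ and $(qr|op)$ is at most $1$. Indeed, if $U\prec U'$ separated $pr$ from $oq$ and $V\prec V'$ separated $qr$ from $op$, then $r,p,q,o$ would in turn witness that the four sets of Lemma~\ref{lem:cross} are non-empty. So $(pq|o)\ge\min\{(pr|o),(qr|o)\}-1$, and \eqref{eq:product} gives hyperbolicity with $\delta=7$.
\end{proof}

It remains to compare $Y$ with $M$. Say that a point $x\in M$ is inside $S$ if $x\in S$, and for $a,b\in Y\sqcup M$ put
\[
\sigma(a,b)=\inf\{\diam S: a\text{ and }b\text{ are both inside }S\subset M\}.
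\]
On $M$ this is $d$, while for a triple $p$ the number $\sigma(p,p)>0$ is the least distance between two of its points. The function $\sigma$ satisfies the triangle inequality: two sets $S,T$ with $b$ inside both must intersect, so $\diam(S\cup T)\le\diam S+\diam T$. Fix $o\in Y$.

\begin{lemma}\label{lem:visual}
The following hold, with constants independent of $p,q\in Y$.
\begin{enumerate}
\item For every $R>0$ there is $\lambda>0$ such that $\sigma(p,q)<\lambda$ implies $\gp pq\ge R$.
\item If $0<\eps\le\sigma(o,o)$, then $\sigma(p,q)\ge\eps$ implies $\gp pq\le N(\eps)+3$.
\end{enumerate}
In particular, $\gp pq\to\infty$ if and only if $\sigma(p,q)\to0$.
\end{lemma}

\begin{proof}
(1) Fix an integer $n\ge R+3$. By Lemma~\ref{lem:shrink}, each $x\in M$ has a chain of open neighborhoods $U_1^x\prec\dots\prec U_n^x$ with $\diam U_n^x<\sigma(o,o)$, so that $o$ is outside $U_n^x$. Let $\lambda$ be a Lebesgue number for the cover $\{U_1^x\}_{x\in M}$. If $\sigma(p,q)<\lambda$, then $p$ and $q$ are inside a common $U_1^x$. Thus $(pq|o)\ge n$, and \eqref{eq:product} applies.

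(2) Every non-empty chain separating $pq$ from $o$ satisfies the hypothesis of Lemma~\ref{lem:bound}. Thus $(pq|o)\le N(\eps)$, and \eqref{eq:product} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
We use the metric of Proposition~\ref{prop:hyperbolic}.

\emph{Properness.} Given $R>0$, take $\lambda\le\sigma(o,o)$ as in Lemma~\ref{lem:visual}(1). Suppose that $g$ is $\lambda$-collapsing, with associated set $S$. Then $o$ is inside $S^c$, so $\sigma(go,go)\le\diam g(S^c)<\lambda$. Hence $\rho(o,go)=\gp{go}{go}\ge R$ for all $g$ outside the finite set $F_\lambda$.

\emph{The boundary map.} For $p_i\in Y$ and $x\in M$, write $p_i\to x$ if $\sigma(p_i,x)\to0$. Equivalently, $p_i$ is eventually inside each neighborhood of $x$. As $M$ is perfect, every $x$ is such a limit. If $p_i\to x$ and $q_i\to y$, then the triangle inequality gives
\begin{equation}\label{eq:limit}
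\sigma(p_i,q_j)\to d(x,y)\qquad\text{as }i,j\to\infty.
\end{equation}
By \eqref{eq:limit} and Lemma~\ref{lem:visual}, convergent sequences are Gromov sequences, and two of them are equivalent exactly when their limits agree. So we obtain an injection $f\colon M\to\partial Y$ by sending $x$ to the class of any sequence $p_i\to x$. It is equivariant, since $p_i\to x$ implies $gp_i\to gx$.

Conversely, let $(p_i)$ be any Gromov sequence, so that $\sigma(p_i,p_j)\to0$ as $i,j\to\infty$. Let $x_i$ belong to a closest pair of points of $p_i$. Then $\sigma(p_i,x_i)\le\sigma(p_i,p_i)\to0$. By the triangle inequality, $(x_i)$ is a Cauchy sequence in $M$, and its limit $x$ satisfies $p_i\to x$. Thus $f$ is onto, and every representative of $f(x)$ converges to $x$.

Finally, let $R$ and $\lambda$ be as in Lemma~\ref{lem:visual}(1). If $d(x,y)<\lambda$, then \eqref{eq:limit} gives $\gp{f(x)}{f(y)}\ge R$. So $f$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism. This proves Theorem~\ref{thm:triples}, and with it Theorem~\ref{thm:main}.
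\end{proof}

\end{document}
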